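\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fM}{\mathfrak M}
\newcommand{\dg}{\mathfrak{dg}}
\newcommand{\sP}{\mathsf P}
\newcommand{\Li}{\operatorname{Li}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Eisenstein differentials and depth-graded MZVs]{The algebra of Eisenstein differentials\\ and depth-graded multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
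We study the algebra of differential forms generated by the differentials of the Eisenstein series $G_4,G_6,G_8,\ldots$. We prove that it is quadratic, and that its quadratic dual is presented by the period polynomial relations of the depth-graded motivic Lie algebra, modulo the generator of weight three. After a generic deformation of the Eisenstein series by cusp forms the algebra is Koszul, and the deformed relations yield the Broadhurst--Kreimer series in all weights and depths. Koszulity in the undeformed case remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

For positive integers $k_1,\ldots,k_r$ with $k_1\ge2$, the \emph{multiple zeta value} (MZV) of weight $k_1+\cdots+k_r$ and depth $r$ is
\begin{align*}
 \zeta(k_1,\ldots,k_r):=\sum_{m_1>\cdots>m_r>0}m_1^{-k_1}\cdots m_r^{-k_r}.
\end{align*}
Broadhurst and Kreimer \cite{BK} conjectured that the MZVs of weight $N$ and depth $r$ span, modulo lower depth, a $\bQ$-vector space whose dimension is the coefficient of $x^Ny^r$ in
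\begin{align}\label{eq:BK}
 \frac{1+\mathbb E\,y}{1-\mathbb O\,y+\mathbb S\,y^2-\mathbb S\,y^4},
 \qquad
 \mathbb E:=\frac{x^2}{1-x^2},\quad \mathbb O:=\frac{x^3}{1-x^2},\quad \mathbb S:=\frac{x^{12}}{(1-x^4)(1-x^6)}.
\end{align}
The series $\mathbb S$ counts cusp forms for $\mathrm{SL}_2(\bZ)$. If depth is ignored, motivic MZVs are now well understood, through Brown's theorem \cite{Brown12} and the recent proofs of the Deligne--Drinfeld conjecture \cite{OpenAI,Willwacher,Hirose}. Depth is also understood at non-positive arguments. There Ebrahimi-Fard, Manchon and Singer \cite{EMS} constructed a depth-graded Hopf algebra, and showed that their renormalized values are polynomials in the numbers $\zeta(-k)$. At positive arguments Formula \eqref{eq:BK} is open, even for motivic MZVs.\\

The term $\mathbb S\,y^2$ has the following origin. The depth-graded motivic Lie algebra $\dg$ has elements $\sigma_3,\sigma_5,\ldots$ of depth one, and these satisfy one quadratic relation for each cusp form. The first such \emph{period polynomial relation} is $[\sigma_3,\sigma_9]=3[\sigma_5,\sigma_7]$. Let $\fM_0$ be the Lie algebra presented by these generators and relations. Brown \cite{Brown21} proposed a description of the homology of $\dg$ which implies the motivic version of \eqref{eq:BK}. Enriquez and Lochak \cite{EL} split it into two parts:
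\begin{enumerate}[(I)]
 \item $\dg$ is the free product of $\fM_0$ with a free Lie algebra having one generator of depth four for each cusp form;
 \item the enveloping algebra $U(\fM_0)$ is Koszul.
\end{enumerate}
This paper is about (II), which concerns modular forms only.

Our starting point is to sum a polylogarithm at a non-positive argument over the powers of $q$. Giving the divergent term at $q^0$ its renormalized value and the weight $\frac12$, one obtains the Eisenstein series
\begin{align}\label{eq:G}
 G_a:=\tfrac12\zeta(1-a)+\sum_{m>0}\Li_{1-a}(q^m),\qquad a=4,6,8,\ldots.
\end{align}
We regard the $G_a$ as functions on the affine plane $\operatorname{Spec}\bQ[G_4,G_6]$, and let $\cE$ be the $\bQ$-algebra of differential forms generated by the $dG_a$. We prove the following.
\begin{itemize}
 \item The algebra $\cE$ is quadratic, and its quadratic dual is $U(\fM_0/(\sigma_3))$ (Theorem \ref{theo:main}). Thus, modulo $\sigma_3$, the period polynomial relations are exactly the flatness equations of the connection form $\sum_a \sigma_{a+1}\,dG_a/a!$ on a surface. These equations force the renormalized constant terms in \eqref{eq:G} (Proposition \ref{prop:constants}).
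 \item There are explicit cusp forms $h_a$ such that the algebra generated by the $d(G_a+th_a)$ is Koszul for $t=1$ and for all transcendental $t$. The corresponding deformation of $\fM_0$ satisfies (II) in all weights and depths (Theorem \ref{theo:deform}). In particular, the numbers of algebra generators predicted by \eqref{eq:BK} are never negative (Corollary \ref{cor:BK}).
\end{itemize}

Koszulity of $\cE$ itself, which is the case $t=0$, would imply (II). \emph{We do not prove this, and we do not prove the Broadhurst--Kreimer conjecture.} For $t=0$ we obtain the required exactness in depth three for all weights, and in all depths for the cusp forms whose weights lie in an interval $[k,5k-38]$ (Proposition \ref{prop:window}).

\begin{remark}
The period polynomial relations go back to Ihara and Takao \cite{Ihara}; see also \cite{GKZ,Schneps}. A conjecture closely related to (II), phrased as the distributivity of a lattice of subspaces, appears in \cite{CGS}. Our identification of the relations of $\cE$ is a reading of the Rankin--Zagier formula \cite{KZ,Zagier}. The point requiring a new argument is that $\cE$ has no relations of higher degree. For the relations which include $\sigma_3$, the corresponding vanishing in depth three follows from Goncharov's work \cite{Goncharov}, which rests on the cohomology of $\mathrm{GL}_3(\bZ)$. The statement modulo $\sigma_3$ is stronger (Remark \ref{rem:Goncharov}), and our proof is elementary. It combines the independence of periods established by Lam \cite{Lam} and Wang \cite{Wang} with the frustration of signs on a triangular lattice, familiar from the antiferromagnetic Ising model \cite{Wannier}. For an elementary reduction of products of three Eisenstein series in the commutative setting, see \cite{BvI}.
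\end{remark}

Section \ref{sect:periods} collects what we need about periods of cusp forms. In Section \ref{sect:algebra} we attach an algebra and a Lie algebra to any sequence of modular forms, and determine both for the Eisenstein series. Section \ref{sect:Koszul} recalls a criterion for Koszulity and applies it to the deformed and to the undeformed relations.

\section{Periods of Cusp Forms}
\label{sect:periods}

Let $E_4,E_6$ be the Eisenstein series with constant term $1$, and let $\Delta:=(E_4^3-E_6^2)/1728$. For $n\ge2$ we denote by $c_n$ the dimension of the space $S_{2n+2}$ of cusp forms of weight $2n+2$. We have $(c_2,\ldots,c_7)=(0,0,0,1,0,1)$ and $c_{n+6}=c_n+1$. Hence
\begin{align}\label{eq:cn}
 6c_n\le n+1\quad(n\text{ odd}),\qquad\qquad 6c_n\le n-2\quad(n\text{ even}).
\end{align}

Let $\sP_n$ be the space of rational polynomials
\begin{align*}
 P(X,Y)=\sum_{i=1}^{n-1}p_iX^{2i}Y^{2n-2i}
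\end{align*}
such that $p_{n-i}=-p_i$ and $P(X,Y)+P(Y,X+Y)+P(X+Y,X)=0$. For $f\in S_{2n+2}$ put
\begin{align*}
 \Lambda(f,s):=\int_0^\infty f(\sqrt{-1}\,w)\,w^{s-1}\,dw,
 \qquad
 P_f:=\sum_{i=1}^{n-1}(-1)^i\binom{2n}{2i}\Lambda(f,2i+1)X^{2i}Y^{2n-2i}.
\end{align*}
We call $f$ \emph{real} if its Fourier coefficients are real. The elements of depth one in $\dg$ are normalized by $\sigma_{2i+1}=\operatorname{ad}(e_0)^{2i}(e_1)$.

\begin{theorem}[\cite{KZ,Ihara,GKZ,Schneps}]\label{theo:ES}~
\begin{enumerate}[(i)]
 \item The map $f\mapsto P_f$ is an isomorphism from the real forms in $S_{2n+2}$ onto $\sP_n\otimes\bR$.
 \item Rational numbers $p_i=-p_{n-i}$ satisfy $\sum_ip_i[\sigma_{2i+1},\sigma_{2n-2i+1}]=0$ in $\dg$ if and only if they are the coefficients of an element of $\sP_n$.
\end{enumerate}
\end{theorem}

Part (i) is the Eichler--Shimura isomorphism. For modular forms $f,g$ of weights $a,b$, the first \emph{Rankin--Cohen bracket}
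\begin{align*}
 [f,g]_1:=af\,Dg-bg\,Df,\qquad D:=q\frac{d}{dq},
\end{align*}
is a cusp form of weight $a+b+2$. We write $(\cdot,\cdot)$ for the Petersson product.

\begin{theorem}[\cite{KZ,Zagier}]\label{theo:Rankin}
There is a constant $\gamma_n\neq0$, depending only on $n$, such that for every normalized Hecke eigenform $f\in S_{2n+2}$ and all $i,j\ge2$ with $i+j=n$
\begin{align*}
 \big([G_{2i},G_{2j}]_1,f\big)=\gamma_n(-1)^i\Lambda(f,2n)\,\Lambda(f,2i+1).
\end{align*}
\end{theorem}

Here $\Lambda(f,2n)\ne0$, because the Euler product of $f$ converges absolutely at $2n$. We include a proof of the next result, since we use it at arbitrary real arguments.

\begin{proposition}[\cite{Lam,Wang}]\label{prop:spark}
Let $c:=c_n$ and let $f\in S_{2n+2}$ be real and non-zero.
\begin{enumerate}[(i)]
 \item The function $\Lambda(f,s)$ has at most $c-1$ distinct real zeros $s>n+1$.
 \item There are no real numbers $n+1<s_0<\cdots<s_c$ with $(-1)^l\Lambda(f,s_l)\ge0$ for all $l$.
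\end{enumerate}
\end{proposition}

\begin{proof}
Put $F(w):=e^{(n+1)w}f(\sqrt{-1}\,e^w)$ and $\eta:=(-1)^{n+1}$. Modularity gives $F(-w)=\eta F(w)$, so that
\begin{align*}
 \Lambda(f,n+1+\theta)=\int_0^\infty F(w)\big(e^{\theta w}+\eta e^{-\theta w}\big)\,dw.
\end{align*}
We can write $f=\Delta^cE_4^{\alpha}E_6^{\beta}\,Q(E_4^3/\Delta)$ with $\alpha\le2$, $\beta\le1$ and a polynomial $Q$ of degree less than $c$. For $w>0$ the forms $\Delta,E_4,E_6$ do not vanish at $\sqrt{-1}\,e^w$, and $E_4^3/\Delta$ is injective on these points. Therefore $F$ changes sign at $m\le c-1$ points of $(0,\infty)$.

Suppose that $\Lambda(f,n+1+\theta_l)=0$ for distinct $\theta_0,\ldots,\theta_m>0$. Choose a non-zero real linear combination $K$ of the functions $e^{\theta_lw}+\eta e^{-\theta_lw}$ which vanishes at those $m$ points. As a sum of $2m+2$ real exponentials, $K$ has at most $2m+1$ real zeros, counted with multiplicity. It is even or odd, so at most $m$ of them are positive. Hence $K$ changes sign on $(0,\infty)$ exactly where $F$ does. This contradicts $\int_0^\infty FK\,dw=0$ and proves (i).

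Fix a real basis $f_1,\ldots,f_c$. By (i), the determinant $\det(\Lambda(f_m,s_l))$ does not vanish on the connected set $n+1<s_1<\cdots<s_c$, so its sign is constant there. For $c+1$ points as in (ii), Cramer's rule therefore gives numbers $b_l>0$ with $\sum_l(-1)^lb_l\Lambda(f,s_l)=0$. Under the inequalities in (ii) every term would vanish, contradicting (i).
\end{proof}

\section{Algebraic Framework}
\label{sect:algebra}

We first associate a graded-commutative algebra and a Lie algebra with a sequence of modular forms. We then specialize to Eisenstein series, and prove the main theorem by counting signs.

\subsection{Modular forms as functions on a surface}
\label{ssect:surface}

We work over $\bQ$ or $\bC$. Put $u:=E_4$ and $v:=E_6$, and let $\Omega^\bullet$ be the algebra of polynomial differential forms in $u,v$. The bracket $[\cdot,\cdot]_1$ is an antisymmetric biderivation with $[u,v]_1=-3456\,\Delta$. Consequently
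\begin{align*}
 df\wedge dg=\frac{[f,g]_1}{[u,v]_1}\,du\wedge dv,
\end{align*}
and $\Omega^2$ is identified with the space of all cusp forms.

A \emph{system} is a sequence $g=(g_4,g_6,g_8,\ldots)$ of non-zero modular forms, with $g_a$ of weight $a$. Let
\begin{align*}
 \cE(g)=\cE^0(g)\oplus\cE^1(g)\oplus\cE^2(g)\subseteq\Omega^\bullet
\end{align*}
be the subalgebra generated over the ground field by the forms $dg_a/a!$. These are a basis of $\cE^1(g)$. We denote the dual basis by $\sigma_{a+1}$ and its span by $V'$, and we let $V$ be the span of $V'$ and a further symbol $\sigma_3$. The symbol $\sigma_k$ has weight $k$ and depth one.

The image $R'(g)\subseteq V'\otimes V'$ of the transposed multiplication is spanned by the antisymmetric tensors
\begin{align}\label{eq:rho}
 \rho'_\lambda(g):=\sum_{\substack{i+j=n\\ i,j\ge2}}\frac{\lambda\big([g_{2i},g_{2j}]_1\big)}{(2i)!\,(2j)!}\;\sigma_{2i+1}\otimes\sigma_{2j+1},
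 \qquad \lambda\in S_{2n+2}^*.
\end{align}
We view them as elements of the free Lie algebra $\bL(V')$ and define the \emph{holonomy Lie algebra} $\fh(g):=\bL(V')/(R'(g))$. It is the largest quotient of $\bL(V')$ in which the closed form
\begin{align*}
 \Theta(g):=\sum_a\frac{dg_a}{a!}\otimes\sigma_{a+1}
\end{align*}
satisfies the flatness equation $[\Theta(g),\Theta(g)]=0$ in each weight.

Consider the algebra presented by $\cE^1(g)$ and the relations of degree two of $\cE(g)$. Its part of degree three is dual to $(R'(g)\otimes V')\cap(V'\otimes R'(g))$; see \cite[Chapter 1]{PP}. Since $\Omega^3=0$, the algebra $\cE(g)$ is quadratic if and only if
\begin{align}\label{eq:triple}
 \big(R'(g)\otimes V'\big)\cap\big(V'\otimes R'(g)\big)=0.
\end{align}
In this case its quadratic dual is $U(\fh(g))$.

\subsection{Eisenstein differentials}
\label{ssect:Eisenstein}

We identify $P\in\sP_n$ with the tensor $\sum_ip_i\,\sigma_{2i+1}\otimes\sigma_{2n-2i+1}$. With $\sP:=\bigoplus_n\sP_n$ we then have $\fM_0=\bL(V)/(\sP)$. The \emph{truncation} $P'\in V'\otimes V'$ of $P$ is obtained by omitting the terms $i=1$ and $i=n-1$. We write $G:=(G_4,G_6,\ldots)$, so that $\cE=\cE(G)$.

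\begin{theorem}\label{theo:main}~
\begin{enumerate}[(i)]
 \item Truncation is an isomorphism $\sP\to R'(G)$. In particular $\fh(G)=\fM_0/(\sigma_3)$ and $\cE^2=\Omega^2$.
 \item The algebra $\cE$ is quadratic, with quadratic dual $U(\fM_0/(\sigma_3))$.
\end{enumerate}
\end{theorem}

The proof of (ii) needs a bound on the signs of a truncated period polynomial. A \emph{sign pattern} for a real vector $(p_i)$ is a family $\varepsilon_i\in\{\pm1\}$ with $\varepsilon_ip_i\ge0$ for all $i$. The sign is thus arbitrary where $p_i=0$. A \emph{permanence} is a pair of neighbouring indices with equal signs.

\begin{lemma}\label{lem:signs}
Let $P\in\sP_n\otimes\bR$ with $P'\neq0$. Then every sign pattern for $(p_2,\ldots,p_{n-2})$ has at most $(n-5)/3$ permanences.
\end{lemma}

\begin{proof}
Write $P=P_f$ with $f$ real, and put $c:=c_n$. Let $I:=\{i\colon n/2<i\le n-2\}$ and $m:=\min I$. Since $p_{n-i}=-p_i$, there is an $l\in I$ with $p_l\ne0$. We make two observations on sign patterns $\delta$ for $(p_i)_{i\in I}$.

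\smallskip
\noindent\textbullet~\emph{Such a pattern has at most $c-1$ permanences.} Indeed, $(-1)^i\delta_i$ is a sign pattern for the numbers $\Lambda(f,2i+1)$, and it changes sign exactly at the permanences of $\delta$. Moreover $2i+1>n+1$ on $I$. So $c$ permanences would contradict Proposition \ref{prop:spark} (ii) for $f$ or $-f$.

\smallskip
\noindent\textbullet~\emph{Two such patterns with $c-1$ permanences each agree at $m$.} They agree at $l$. If they differed at $m$, their numbers of permanences between $m$ and $l$ would have different parities. Follow the one with the larger number up to $l$, and the other one from $l$ on. This gives a sign pattern with at least $c$ permanences, which is impossible.

\smallskip
Now let $\varepsilon$ be a sign pattern for $(p_2,\ldots,p_{n-2})$. Both $\delta_i:=\varepsilon_i$ and $\delta'_i:=-\varepsilon_{n-i}$ are sign patterns for $(p_i)_{i\in I}$. They account for all permanences of $\varepsilon$ except those between $n-m$ and $m$. This middle segment consists of one step if $n$ is odd and of two steps if $n$ is even.

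If $\delta_m=\delta'_m$, then $\varepsilon_m=-\varepsilon_{n-m}$. The middle segment then has no permanence for odd $n$ and exactly one for even $n$. If $\delta_m\ne\delta'_m$, it has at most one permanence more than that, but one of $\delta,\delta'$ has at most $c-2$. In both cases the total is at most $2c-2$ for odd $n$ and at most $2c-1$ for even $n$. The claim follows from \eqref{eq:cn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(i) If $c_n>0$, there are $\lfloor(n-3)/2\rfloor\ge c_n$ indices $i$ with $n/2<i\le n-2$. Truncation is therefore injective by Theorem \ref{theo:ES} (i) and Proposition \ref{prop:spark} (i).

To find its image we may work over $\bC$. As $f$ runs through the normalized eigenforms, the functionals $\lambda_f:=(\cdot,f)$ form a basis of $S^*_{2n+2}$, and the $P_f$ form a basis of $\sP_n\otimes\bC$. Theorem \ref{theo:Rankin} and Equation \eqref{eq:rho} give
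\begin{align*}
 \rho'_{\lambda_f}(G)=\frac{\gamma_n\Lambda(f,2n)}{(2n)!}\,P_f',
\end{align*}
and the factor is non-zero. Hence the image is $R'(G)$. It also follows that $\lambda\mapsto\rho'_\lambda(G)$ is injective, which means $\cE^2=\Omega^2$.

(ii) We verify \eqref{eq:triple}. A tensor in that intersection is antisymmetric in its first two and in its last two factors, hence totally antisymmetric. Suppose that there is a non-zero one. We may take it homogeneous,
\begin{align*}
 F=\sum_{(i,j,l)\in T}F_{ijl}\;\sigma_{2i+1}\otimes\sigma_{2j+1}\otimes\sigma_{2l+1},
 \qquad T:=\{(i,j,l)\in\bZ^3\colon i,j,l\ge2,\ i+j+l=N\}.
\end{align*}
A \emph{line} of $T$ is obtained by fixing one coordinate, and an \emph{edge} is a pair of neighbouring points on a line. If the two free coordinates of a line have sum $n$, the line has $n-4$ edges. By (i) and total antisymmetry, the restriction of $F$ to it is the truncation of an element of $\sP_n$. Let $e$ be the total number of edges.

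Every edge lies in exactly one of the triangles
\begin{align*}
 \{(i+1,j,l),\,(i,j+1,l),\,(i,j,l+1)\},\qquad i,j,l\ge2,\quad i+j+l=N-1.
\end{align*}
Among three signs two are equal. Hence every map $T\to\{\pm1\}$ has at least $e/3$ permanences.

Colour $(i,j,l)$ by $j-l$ modulo $3$. The two ends of an edge then have different colours. For $\nu\in\bZ/3\bZ$ we define a sign pattern $\varepsilon^\nu$ for $F$ as follows. Where $F_{ijl}\neq0$ we take its sign. Where $F_{ijl}=0$ we take $-1$ if the colour is $\nu$, and $+1$ otherwise. Together the three patterns have at least $e$ permanences. We now count these line by line.

\smallskip
\noindent\textbullet~1st case: $F$ vanishes on the line. An edge is a permanence of $\varepsilon^\nu$ exactly when $\nu$ is the colour of neither end. So the line contributes $n-4$, its number of edges.

\smallskip
\noindent\textbullet~2nd case: $F$ does not vanish on the line. By Lemma \ref{lem:signs} the line contributes at most $3\cdot\frac{n-5}{3}=n-5$, which is less than its number of edges.

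\smallskip
\noindent The second case occurs at least once, so the total is less than $e$. This contradiction proves \eqref{eq:triple}.
\end{proof}

Combining Theorem \ref{theo:main} (i) with Theorem \ref{theo:ES} (ii) we obtain:

\begin{corollary}\label{cor:flat}
The form $\Theta(G)$ is flat with values in $\dg/(\sigma_3)$. Equivalently, in each weight of $\dg/(\sigma_3)$,
\begin{align}\label{eq:commute}
 \Big[\sum_a\frac{aG_a}{a!}\,\sigma_{a+1}\,,\ \sum_b\frac{DG_b}{b!}\,\sigma_{b+1}\Big]=0.
\end{align}
The coefficients of the powers of $q$ in \eqref{eq:commute} span all quadratic relations between $\sigma_5,\sigma_7,\ldots$ in this Lie algebra.
\end{corollary}

\begin{example}
The identity $G_8=120\,G_4^2$ gives $dG_4\wedge dG_8=0$, in accordance with $\sP_6=0$. In terms of Bernoulli numbers, the coefficient of $q$ in $[G_a,G_b]_1$ is $(B_b-B_a)/2$. In weight $16$ we find
\begin{align*}
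 \binom{14}{4}(B_4-B_{10})=-7\cdot\frac{78}{5},\qquad \binom{14}{6}(B_6-B_8)=11\cdot\frac{78}{5}.
\end{align*}
This is the truncation of the relation $2[\sigma_3,\sigma_{13}]-7[\sigma_5,\sigma_{11}]+11[\sigma_7,\sigma_9]=0$.
\end{example}

No other choice of the divergent term in \eqref{eq:G} is compatible with these relations.

\begin{proposition}\label{prop:constants}
Let $\kappa_4,\kappa_6,\ldots\in\bC$. If \eqref{eq:commute} remains true when each $G_a$ is replaced by $G_a+\kappa_a$, then all $\kappa_a$ vanish.
\end{proposition}

\begin{proof}
Subtract \eqref{eq:commute} from the modified equation. The series $DG_b$ are linearly independent, as their coefficients $p+p^b$ at primes $p$ show. We obtain $\kappa_a[\sigma_{a+1},\sigma_{b+1}]\in R'(G)\otimes\bC$ for all $a,b$. Fix $a$ and take $b$ large, with $a+b=2n$. Among the coordinates $n/2<i\le n-2$ of this tensor at least $\lfloor(n-3)/2\rfloor-1\ge c_n$ are zero. By Proposition \ref{prop:spark} (i), applied to real and imaginary parts, the tensor vanishes.
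\end{proof}

\begin{remark}\label{rem:Goncharov}
Theorem \ref{theo:main} implies the known equality $(\sP\otimes V)\cap(V\otimes\sP)=0$. Indeed, let $F$ lie in this intersection. By \eqref{eq:triple} we have $F_{ijl}=0$ whenever $i,j,l\ge2$. Since truncation is injective, $F_{ijl}=0$ whenever $l\ge2$. Total antisymmetry gives $F=0$.
\end{remark}

\section{Koszulity of Deformed and Undeformed Relations}
\label{sect:Koszul}

Equation \eqref{eq:triple} is the first of infinitely many conditions which together express Koszulity. We recall these conditions and a standard way of checking them. Then we treat two situations in which they hold in every depth.

\subsection{Strongly free relations}
\label{ssect:free}

Let $L$ and $W$ be vector spaces with a positive weight grading and finite-dimensional graded pieces, placed in depths one and two. Let $\rho\colon W\to L\otimes L$ preserve weights, and put $A:=T(L)/(\rho(W))$. There is an exact sequence
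\begin{align}\label{eq:resolution}
 0\to Z\to W\otimes A\to L\otimes A\to A\to A/A_{>0}\to0,
\end{align}
which defines $Z$. We write $H$ for Hilbert series, with $x$ counting weight and $y$ counting depth. Then
\begin{align}\label{eq:Euler}
 H_A\,(1-H_L+H_W)=1+H_Z.
\end{align}
Following Anick \cite{Anick}, we call $\rho$ \emph{strongly free} if $Z=0$. In this case \eqref{eq:resolution} is a linear free resolution, so $A$ and its quadratic dual are Koszul \cite[Chapter 2]{PP}. If moreover $A$ is the enveloping algebra of $\bL(L)/(\rho(W))$, this Lie algebra has $H_1=L$, $H_2=W$ and no higher homology. For injective $\rho$, the part of $Z$ of depth three is $(\rho(W)\otimes L)\cap(L\otimes\rho(W))$.

\begin{lemma}[cf.~\cite{Anick}]\label{lem:Anick}
Each of the following conditions implies that $\rho$ is strongly free.
\begin{enumerate}[(i)]
 \item $H_A\le(1-H_L+H_W)^{-1}$ coefficientwise.
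 \item The image of $\rho$ consists of antisymmetric tensors, and there are a homogeneous basis $I_+\sqcup I_-$ of $L$, a real \emph{height} for each of its elements, and a homogeneous basis of $W$ with the following property. For each basis element $w$, exactly one of the commutators $[\xi,\xi']$ occurring in $\rho(w)$ has maximal total height. It joins $I_+$ to $I_-$, and different $w$ give different pairs $\{\xi,\xi'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_0:=(1-H_L+H_W)^{-1}$. By \eqref{eq:Euler}, the terms of lowest depth in $H_A-H_0$ are those of $H_Z$. They are non-negative, so (i) forces $Z=0$.

Under (ii), order the words of a given weight and depth first by total height and then lexicographically, with the letters of $I_+$ above those of $I_-$. This order is compatible with multiplication. The leading words of the relations are distinct and have the form $\xi\xi'$ with $\xi\in I_+$ and $\xi'\in I_-$. So $A$ is spanned by the words which contain none of them as a factor. Let $H$ count these words. Appending a letter of $I_+$ never creates a forbidden factor, whence $H\cdot H_L=(H-1)+H\cdot H_W$. Thus $H_A\le H=H_0$, and (i) applies.
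\end{proof}

\begin{remark}
Suppose that $\cE$ is Koszul. By Theorem \ref{theo:main} the relations of $\fh(G)$ are then strongly free. Filter $U(\fM_0)$ by the powers of the ideal generated by $\sigma_3$. The associated graded algebra is a quotient of the free product $U(\fh(G))*\bQ[\sigma_3]$, whose Hilbert series is $(1-\mathbb O\,y+\mathbb S\,y^2)^{-1}$. Lemma \ref{lem:Anick} (i) then gives statement (II) of the introduction.
\end{remark}

\subsection{Deformation by cusp forms}
\label{ssect:deform}

We choose one monomial $m_a=u^\alpha v^\beta$ in each even weight $a\ge4$, according to Table \ref{table1}. Each exponent pair of the four listed types occurs exactly once.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|l|c}
 type & $a\bmod12$ & exponents $(\alpha,\beta)$ & height\\ \hline
 A & $0,6$ & $(0,\beta)$, \ $\beta\ge1$ & $4$\\
 B & $4,8$ & $(\alpha,0)$, \ $\alpha\not\equiv0\bmod3$ & $2$\\
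 C & $10$ & $(1,\beta)$, \ $\beta$ odd & $1$\\
 D & $2$ & $(\alpha,1)$, \ $\alpha\equiv2\bmod3$ & $0$
\end{tabular}
\medskip
\caption{The monomials $m_a=u^\alpha v^\beta$, where $4\alpha+6\beta=a$.}\label{table1}
\end{table}

The form $h_a:=\frac12\zeta(1-a)\,m_a-G_a$ is a cusp form. For $t\in\bC$ we define the system $G^t$ by
\begin{align*}
 G_a^t:=G_a+t\,h_a.
\end{align*}
It has the same constant terms as $G$. Let $W:=\bigoplus_nS^*_{2n+2}$. By Theorem \ref{theo:main} (i), each $\lambda\in W$ determines a unique $P_\lambda\in\sP\otimes\bC$ with $P'_\lambda=\rho'_\lambda(G)$. We put
\begin{align*}
 \rho_\lambda(t):=(P_\lambda-P'_\lambda)+\rho'_\lambda(G^t),
 \qquad
 \fM_0(t):=\bL(V)/\big(\rho_\lambda(t)\colon\lambda\in W\big).
\end{align*}
The terms containing $\sigma_3$ are thus left unchanged, and $\fM_0(0)=\fM_0\otimes\bC$.

\begin{theorem}\label{theo:deform}
Let $t=1$, or let $t$ be transcendental.
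\begin{enumerate}[(i)]
 \item The algebra $\cE(G^t)$ is Koszul, and $\cE^2(G^t)=\Omega^2$.
 \item The relations of $\fM_0(t)$ are strongly free. In particular $U(\fM_0(t))$ is Koszul of global dimension two, with Hilbert series $(1-\mathbb O\,y+\mathbb S\,y^2)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Paragraphs \ref{ssect:surface} and \ref{ssect:free} it suffices to show that $\lambda\mapsto\rho'_\lambda(G^t)$ and $\lambda\mapsto\rho_\lambda(t)$ are strongly free.

We begin with $t=1$, where $G_a^1$ is a non-zero multiple of $m_a$. The forms
\begin{align*}
 e_{\alpha,\beta}:=u^{\alpha-1}v^{\beta-1}\,du\wedge dv,\qquad \alpha,\beta\ge1,
\end{align*}
are a basis of $\Omega^2$, and we use the dual basis of $W$. We have
\begin{align*}
 d(u^{\alpha_1}v^{\beta_1})\wedge d(u^{\alpha_2}v^{\beta_2})
 =(\alpha_1\beta_2-\alpha_2\beta_1)\,e_{\alpha_1+\alpha_2,\beta_1+\beta_2}.
\end{align*}
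Hence the commutators in $\rho'_\lambda(G^1)$, for $\lambda$ dual to $e_{\alpha,\beta}$, correspond to the decompositions of $(\alpha,\beta)$ into two non-proportional exponent pairs from Table \ref{table1}. In particular, the types AA and BB never occur.

Give $\sigma_{a+1}$ the height of $m_a$. Let $I_+$ consist of the types A and C, and $I_-$ of the types B and D.

\smallskip
\noindent\textbullet~1st case: $\alpha\not\equiv0\bmod3$. The decomposition $(0,\beta)+(\alpha,0)$ is the only one of type AB. It has height $6$, and every other one has height at most $5$.

\smallskip
\noindent\textbullet~2nd case: $\alpha\equiv0\bmod3$ and $\beta$ is odd. The first coordinate leaves only the types BC, BD and CD, and the parity of $\beta$ excludes CD. There is exactly one decomposition of type BC, namely $(\alpha-1,0)+(1,\beta)$. It has height $3$, whereas type BD has height $2$.

\smallskip
\noindent\textbullet~3rd case: $\alpha\equiv0\bmod3$ and $\beta$ is even. Only type CD remains, and the decomposition is $(1,\beta-1)+(\alpha-1,1)$. The two summands are not proportional, because $(\alpha-1)(\beta-1)\ge2$.

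\smallskip
In each case the highest commutator is unique and joins $I_+$ to $I_-$. It determines $(\alpha,\beta)$, so different relations have different highest commutators. Lemma \ref{lem:Anick} (ii) shows that $\rho'(G^1)$ is strongly free. Giving $\sigma_3$ the height $-10$ does not change the highest commutators, so the same holds for $\rho(1)$.

In a fixed weight and depth, the ideal generated by either family of relations is the image of a matrix with entries in $\bQ[t]$. Its rank at a transcendental $t$ is at least its rank at $t=1$. Therefore the Hilbert series of the quotient is bounded by the one at $t=1$, and Lemma \ref{lem:Anick} (i) concludes the proof.
\end{proof}

Let $\sP\{4\}$ be a copy of $\sP\otimes\bC$, with $\sP_n$ placed in weight $2n+2$ and depth four. We form the free product $\fM(t):=\fM_0(t)*\bL(\sP\{4\})$. Statement (I) of the introduction predicts that $\fM(0)\cong\dg\otimes\bC$.

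\begin{corollary}\label{cor:BK}
For $t$ as in Theorem \ref{theo:deform}, the Lie algebra $\fM(t)$ has the homology which is conjectured for $\dg$ in \cite{Brown21}:
\begin{align*}
 H_1=V\oplus\sP\{4\},\qquad H_2\cong\sP\otimes\bC,\qquad H_i=0\quad(i\ge3).
\end{align*}
Its enveloping algebra has Hilbert series $(1-\mathbb O\,y+\mathbb S\,y^2-\mathbb S\,y^4)^{-1}$. In particular, all exponents in the Broadhurst--Kreimer product
\begin{align*}
 \prod_{N,r\ge1}(1-x^Ny^r)^{D_{N,r}}=1-\mathbb O\,y+\mathbb S\,y^2-\mathbb S\,y^4
\end{align*}
satisfy $D_{N,r}\ge0$.
\end{corollary}

\begin{proof}
Homology in positive degrees is additive for free products, and so is the series $H^{-1}-1$ of the enveloping algebras. By the Poincar\'e--Birkhoff--Witt theorem, $D_{N,r}$ is the dimension of $\fM(t)$ in weight $N$ and depth $r$.
\end{proof}

\subsection{The undeformed relations}
\label{ssect:window}

For $t=0$ the same criterion applies as long as the weights stay within a factor of about five.

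\begin{proposition}\label{prop:window}
Let $k\ge12$ be even. The period polynomial relations of all weights in $[k,5k-38]$ are strongly free, and so are their truncations.
\end{proposition}

\begin{proof}
Write $k=2m+2$. The relations in question are the $\sP_n$ with $m\le n\le5m-15$. By Proposition \ref{prop:spark} (i) and antisymmetry, the coefficients $p_2,\ldots,p_{c_n+1}$ are coordinates on $\sP_n$. We take the basis dual to them.

Give $\sigma_{2i+1}$ the height $i^2$ for $i\ge2$, and give $\sigma_3$ the height $-(5m)^2$. For $2\le i<n/2$ the total height $i^2+(n-i)^2$ decreases strictly with $i$. So the highest commutator of the basis element dual to $p_i$ is $[\sigma_{2i+1},\sigma_{2n-2i+1}]$. From \eqref{eq:cn} we obtain
\begin{align*}
 i\le\frac{n+7}{6}\le\frac{5m-8}{6}<\frac{5n-7}{6}\le n-i.
\end{align*}
Hence Lemma \ref{lem:Anick} (ii) applies with $I_+:=\{\sigma_{2i+1}\colon 6i\le5m-8\}$.
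\end{proof}

\begin{remark}
The proof of Theorem \ref{theo:deform} shows that, in each weight and depth, the expected dimension can fail only for finitely many algebraic values of $t$. Statement (II) asserts that $t=0$ is never one of them for the family $\fM_0(t)$. Theorem \ref{theo:main} proves this in depth three, for both families. In higher depth the sign count has no evident counterpart, and the question is left open here.
\end{remark}

\end{document}
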